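\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{lemAppendix}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{pf}{\sc Proof}
\newtheorem*{ex}{\sc Example}

\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\So}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ho}{\mathrm{H}_{\bullet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\ash}{\textrm{!`}}
\newcommand{\Poa}{\Po^{\ash}}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\cqfd}{\hfill $\square$}

\title{A short proof that the Koszul complex is the cotangent complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

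\begin{document}

\begin{abstract}
Mill\`es proved that an algebraic twisting morphism yields a resolution of a weight graded algebra over an operad exactly when its Koszul complex computes the cotangent complex. We deduce this theorem, and the resulting Koszul criterion, from four applications of one elementary lemma. The only homological tools are the K\"unneth formula and the long exact sequence.
\end{abstract}

\maketitle

\section*{Introduction}

Priddy \cite{Priddy} showed that a single chain complex, the Koszul complex, decides whether a quadratic associative algebra is resolved by the cobar construction on its dual coalgebra. Ginzburg and Kapranov \cite{GK} and Getzler and Jones \cite{GJ} developed the analogous theory for operads. For algebras over an operad, Mill\`es \cite{Milles12} discovered that the role of the Koszul complex is played by the cotangent complex. His theory has since been used in rational homotopy theory \cite{Berglund} and extended to algebras with inhomogeneous relations \cite{Idrissi}.\\

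Its main result is the \emph{algebraic twisting morphisms fundamental theorem} \cite[Theorem 2.4.1]{Milles12}. Fix a Koszul morphism $\alpha : \C \to \Po$ from a cooperad to an operad, and a twisting morphism $\varphi$ from a $\C$-coalgebra $C$ to a $\Po$-algebra $A$, all of them connected and weight graded. The theorem says that if one of the three maps
$$\id \otimes g_{\varphi} : A \otimes^{\Po} C \to A \otimes^{\Po} \B_{\alpha}A, \qquad g_{\varphi} : C \to \B_{\alpha}A, \qquad f_{\varphi} : \Omega_{\alpha}C \to A$$
is a quasi-isomorphism, then so are the other two.\\

The original proof, which is the only one we know in this generality, has five ingredients. The first is a comparison theorem for the cotangent complex, obtained from the spectral sequences of two complexes and of a mapping cone \cite[Theorem A.2]{Milles12}. Further spectral sequences show that the bar and cobar constructions preserve quasi-isomorphisms \cite[Lemma 2.2.5]{Milles12}, and that the unit $C \to \B_{\alpha}\Omega_{\alpha}C$ is one. The last two ingredients are taken from Loday and Vallette \cite{LV}: the resolution $\Omega_{\alpha}\B_{\alpha}A \to A$ and the fundamental theorem of operadic twisting morphisms.\\

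In this paper, we replace all five by one lemma, whose proof takes a few lines (Lemma \ref{comparison}). Consider a map $a \circ b : M \circ X \to N \circ Y$ of composite products, where $a$ is a quasi-isomorphism of connected $\So$-modules. Suppose that both differentials are twisted by terms which strictly raise the weight of the left factor, or both by terms which strictly lower it. Then $a \circ b$ is a quasi-isomorphism if and only if $b$ is. The reason is that, in the first weight where $b$ fails to be a quasi-isomorphism, the cones of $a \circ b$ and of $b$ differ by finitely many acyclic complexes.

The whole proof of the theorem consists of the four cases listed below, in which $U$ denotes the enveloping algebra of $A$.
$$\begin{tabular}{|l||l|l|l|}
\hline
{\bf The map $a \circ b$} & $a$ & $b$ & {\bf Outcome}\\
\hline \hline
$\Po \to \Po \circ_{\alpha} \C \circ_{\alpha} \Po$ & $\id_{\Po}$ & $I \to \C \circ_{\alpha} \Po$ & $\C \circ_{\alpha} \Po \simeq I$\\
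\hline
$\B_{\alpha}\Omega_{\alpha}C \to C$ & $\C \circ_{\alpha} \Po \to I$ & $\id_{C}$ & the unit is a quasi-isomorphism\\
\hline
$\B_{\alpha}\Omega_{\alpha}C \to \B_{\alpha}A$ & $\id_{\C}$ & $f_{\varphi}$ & $g_{\varphi}$ is compared with $f_{\varphi}$\\
\hline
$A \otimes^{\Po} C \to A \otimes^{\Po} \B_{\alpha}A$ & $\id_{U}$ & $g_{\varphi}$ & $\id \otimes g_{\varphi}$ is compared with $g_{\varphi}$\\
\hline
\end{tabular}$$
We need no spectral sequence, and neither of the two results of Loday and Vallette. We also never need to know that the cobar construction preserves quasi-isomorphisms. The argument gives slightly more than the original statement (Theorem \ref{main}): the complexes may be unbounded, $A$ and $C$ may have elements of weight $0$, and the three maps first fail in the same weight, where their cones have the same homology.\\

The lemma has well-known ancestors. Looking at the lowest weight is the proof of the graded Nakayama lemma \cite{Eilenberg}. Comparison theorems for twisted products go back to Cartan \cite{Cartan}. Versions for operads and properads, proved with spectral sequences, are due to Fresse \cite[Theorems 2.1.15 and 2.1.16]{Fresse} and Vallette \cite[Section 5]{Vallette}; see also \cite[Chapter 6]{LV}. Harper and Hess \cite{HH} prove Hurewicz and Whitehead theorems of a similar form, with connectivity in place of weight. The filtration by weight, the induction on a mapping cone and the factorization of $g_{\varphi}$ through the unit all occur, at different places, in Mill\`es's proof, and Berglund \cite[Section 2]{Berglund} uses the dual factorization. Our contribution is to observe that the filtration by the weight of the left factor gives both directions of the comparison at once, and to cast every step of the theorem as a case of that one statement.\\

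Section 1 sets up twisted composite products and treats the first line of the table. Section 2 treats the other three lines and proves the theorem. Section 3 deduces the Koszul criterion, and Section 4 discusses the weight conventions. The lemma is stated and proved in Appendix A, which depends only on the definitions of Section \ref{wdg}.\\

Throughout, $\K$ is a field of characteristic $0$ and chain complexes are $\mathbb{Z}$-graded. The symbol $\circ$ is reserved for the composite product; composition of maps is written by juxtaposition. We follow the conventions of \cite{LV}, so that our coalgebras and bar constructions are the desuspensions of those of \cite{Milles12}. This has no effect on quasi-isomorphisms.

\tableofcontents

\section{Twisted composite products}

We fix the notation for weights and recall the bar and cobar constructions. From the literature we take only the constructions themselves: in this section and the next, the facts quoted say that certain maps square to zero or commute with the differentials.

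\subsection{Weight graded $\So$-modules}\label{wdg}

A \emph{weight graded dg $\So$-module}, or \emph{wdg $\So$-module}, is a direct sum $M = \bigoplus_{n \geq 0} M^{(n)}$ of dg $\So$-modules. Weights add under tensor products, and all maps preserve the total weight. Let $I$ be the $\So$-module $\K$ placed in arity $1$, degree $0$ and weight $0$. We call $M$ \emph{connected} when $M^{(0)} = I$.

The composite product is $M \circ X = \bigoplus_{k} M(k) \otimes_{\So_{k}} X^{\otimes k}$, where $X^{\otimes k}$ is the tensor power of $\So$-modules. A chain complex $V$ is regarded as an $\So$-module concentrated in arity $0$, so that $M \circ V$ is the Schur functor $M(V)$. We write $M \circ (X;\, Y)$ for the part of $M \circ (X \oplus Y)$ which is linear in $Y$, and $M \circ_{(1)} Y := M \circ (I;\, Y)$. For a map $h$ defined on $X$, the map $\id \circ' h$ is the sum over all ways of applying $h$ to one factor $X$.

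The differential of $M \circ X$ is $d = d_{M} \circ \id + \id \circ' d_{X}$. Homology commutes with direct sums, with tensor products over $\K$ and, in characteristic $0$, with induction and coinvariants for finite groups. This gives the natural, weight preserving \emph{K\"unneth isomorphism}
\begin{equation}\label{kunneth}
\Ho(M \circ X) \cong \Ho(M) \circ \Ho(X). \tag{K}
\end{equation}

The composite product is additive in its left variable, so $M \circ X = \bigoplus_{i} M^{(i)} \circ X$ as complexes. We call $i$ the \emph{outer weight}. A \emph{twist} of $M \circ X$ is an endomorphism $t$ of degree $-1$, preserving the total weight, such that $(d + t)^{2} = 0$. It is \emph{increasing} if it maps each $M^{(i)} \circ X$ into $M^{(>i)} \circ X$, and \emph{decreasing} if it maps each $M^{(i)} \circ X$ into $M^{(<i)} \circ X$. The zero twist is both.

\subsection{Operadic twisting morphisms}\label{optw}

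From now on, $(\Po,\, \gamma)$ is a connected wdg operad and $(\C,\, \Delta)$ is a connected wdg cooperad, with $\Po(0) = \C(0) = 0$. We fix an \emph{operadic twisting morphism} $\alpha : \C \to \Po$, that is, a weight preserving map of degree $-1$ satisfying $\partial(\alpha) + \alpha \star \alpha = 0$. For degree reasons, $\alpha$ vanishes on $\C^{(0)} = I$. Hence \emph{$\alpha$ takes its values in positive weights}.\\

Let $\gamma_{X} : \Po \circ X \to X$ be a wdg left $\Po$-module and let $\Delta_{Y} : Y \to \C \circ Y$ be a wdg left $\C$-comodule. Consider the maps
\begin{align*}
d^{r}_{X} &: \C \circ X \xrightarrow{\Delta_{(1)} \circ \id} (\C \circ_{(1)} \C) \circ X \xrightarrow{(\id \circ_{(1)} \alpha) \circ \id} (\C \circ_{(1)} \Po) \circ X \to \C \circ \Po \circ X \xrightarrow{\id \circ \gamma_{X}} \C \circ X,\\
d^{l}_{Y} &: \Po \circ Y \xrightarrow{\id \circ' \Delta_{Y}} \Po \circ (Y;\, \C \circ Y) \xrightarrow{\id \circ (\id;\, \alpha \circ \id)} \Po \circ (Y;\, \Po \circ Y) \to \Po \circ \Po \circ Y \xrightarrow{\gamma \circ \id} \Po \circ Y,
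\end{align*}
where $\Delta_{(1)}$ is the partial coproduct. They define the \emph{bar construction} and the \emph{cobar construction}
$$\B_{\alpha}X := (\C \circ X,\, d + d^{r}_{X}), \qquad \Omega_{\alpha}Y := (\Po \circ Y,\, d - d^{l}_{Y}).$$
These are respectively a dg left $\C$-comodule and a dg left $\Po$-module, and they are functorial; see \cite[Section 2]{GJ} and \cite[Sections 6.4 and 11.2]{LV}. The map $d^{r}_{X}$ removes a piece of positive weight from the left factor, and $d^{l}_{Y}$ adds one to it. So \emph{the bar twist is decreasing and the cobar twist is increasing}.\\

Taking $X = \Po$, we obtain the twisted composite products
$$\C \circ_{\alpha} \Po := \B_{\alpha}\Po \qquad \textrm{and} \qquad \Po \circ_{\alpha} \C \circ_{\alpha} \Po := \Omega_{\alpha}\B_{\alpha}\Po.$$
As in \cite{Milles12}, we say that $\alpha$ is a \emph{Koszul morphism} when the augmentation
$$\varepsilon : \Po \circ_{\alpha} \C \circ_{\alpha} \Po \epi \Po \circ I \circ \Po \xrightarrow{\gamma} \Po$$
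is a quasi-isomorphism. The wdg $\So$-module $\C \circ_{\alpha} \Po$ is connected, and we denote by $r : \C \circ_{\alpha} \Po \to I$ its projection onto weight $0$. The following equivalence is part of \cite[Theorem 1.3.3]{Milles12}; here is a direct proof.

\begin{lem}\label{onesided}
The twisting morphism $\alpha$ is Koszul if and only if $r$ is a quasi-isomorphism.
\end{lem}

\begin{pf}
Let $b : I \to \C \circ_{\alpha} \Po$ be the inclusion of weight $0$. Since $\alpha$ vanishes on $I$, the cobar twist vanishes on $\Po \circ I$, so
$$\id_{\Po} \circ b : \Po = \Po \circ I \longrightarrow \Omega_{\alpha}(\C \circ_{\alpha} \Po)$$
is a chain map. Both twists are increasing, the first being zero. By Lemma \ref{comparison}, $\id_{\Po} \circ b$ is a quasi-isomorphism if and only if $b$ is. We conclude because $\id_{\Po} \circ b$ is a section of $\varepsilon$ and $b$ is a section of $r$.
\cqfd
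\end{pf}

\section{Twisting morphisms and the cotangent complex}

In this section, we pass to algebras and coalgebras. We show that the unit of the bar-cobar adjunction is a quasi-isomorphism, we write the cotangent complex as a twisted composite product, and we prove the theorem.

\subsection{Algebraic twisting morphisms}\label{algtw}

A \emph{wdg $\Po$-algebra} $A$ is a wdg left $\Po$-module concentrated in arity $0$. A \emph{conilpotent wdg $\C$-coalgebra} $C$ is a wdg left $\C$-comodule concentrated in arity $0$. Here ``conilpotent'' means that $\Delta_{C}$ lands in the direct sum $\C \circ C$ rather than in the corresponding product; we identify invariants with coinvariants.

In \cite{Milles12}, the algebra and the coalgebra are assumed \emph{connected}, meaning $A^{(0)} = C^{(0)} = 0$. A connected coalgebra is conilpotent, since the arity $k$ component of $\Delta_{C}$ then vanishes on $C^{(n)}$ for $k > n$. So our setting contains that of \cite{Milles12}.\\

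An \emph{algebraic twisting morphism} is a weight preserving map $\varphi : C \to A$ of degree $0$ such that
$$d_{A}\varphi - \varphi d_{C} + \gamma_{A}(\alpha \circ \varphi)\Delta_{C} = 0.$$
By \cite[Proposition 2.18]{GJ}, the maps
$$f_{\varphi} := \gamma_{A}(\id \circ \varphi) : \Omega_{\alpha}C \to A \qquad \textrm{and} \qquad g_{\varphi} := (\id \circ \varphi)\Delta_{C} : C \to \B_{\alpha}A$$
are then morphisms of dg $\Po$-algebras and of dg $\C$-coalgebras. Moreover, the projection $\pi : \B_{\alpha}A \to A$ and the inclusion $\iota : C \to \Omega_{\alpha}C$ are algebraic twisting morphisms. The \emph{unit} is the chain map
$$u := g_{\iota} = (\id \circ \iota)\Delta_{C} : C \to \B_{\alpha}\Omega_{\alpha}C.$$
The formulas give $\pi g_{\varphi} = \varphi = f_{\varphi}\iota$, and therefore
\begin{equation}\label{factor}
g_{\varphi} = (\B_{\alpha}f_{\varphi})\, u. \tag{F}
\end{equation}

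\begin{lem}\label{unit}
If $\alpha$ is a Koszul morphism, then $u$ is a quasi-isomorphism.
\end{lem}

\begin{pf}
The differential of $\B_{\alpha}\Omega_{\alpha}C = \C \circ \Po \circ C$ is
$$\big(d_{\C \circ \Po \circ C} + d^{r}_{\Po} \circ \id_{C}\big) - \id_{\C} \circ' d^{l}_{C}.$$
The part in parentheses is the untwisted differential of $(\C \circ_{\alpha} \Po) \circ C$. The remaining term composes a value of $\alpha$ into $\Po$, so it is an increasing twist of $(\C \circ_{\alpha} \Po) \circ C$. In particular its image is killed by
$$r \circ \id_{C} : (\C \circ_{\alpha} \Po) \circ C \longrightarrow I \circ C = C,$$
which is therefore a chain map $\B_{\alpha}\Omega_{\alpha}C \to C$. Since $r$ is a quasi-isomorphism by Lemma \ref{onesided}, so is $r \circ \id_{C}$ by Lemma \ref{comparison}. The counit axiom for $C$ says that $u$ is a section of $r \circ \id_{C}$.
\cqfd
\end{pf}

\subsection{The cotangent complex}\label{cotangent}

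Following \cite[Section 2.3]{Milles12}, let $A \otimes^{\Po} C$ be the coequalizer of the two maps
$$\Po \circ (\Po \circ A;\, C) \rightrightarrows \Po \circ (A;\, C)$$
induced by $\gamma$ and by $\gamma_{A}$. Both maps leave the single factor $C$ untouched, so
$$A \otimes^{\Po} C = U \otimes C, \qquad \textrm{where } U := A \otimes^{\Po} \K$$
is the enveloping algebra of $A$. In weight $0$, the outer operation belongs to $\Po^{(0)} = I$ and its only input is occupied by $\K$. Both terms of the diagram defining $U$ then reduce to $\K$, both maps are the identity, and $U^{(0)} = \K$. Thus $U$, placed in arity $1$, is a connected wdg $\So$-module, and $A \otimes^{\Po} C = U \circ C$.

An algebraic twisting morphism $\varphi : C \to A$ endows $A \otimes^{\Po} C$ with the differential $d - d^{l}_{\varphi}$; see \cite[Section 2]{Milles11}. If $\Delta_{C}(c) = \sum \nu(c_{1}, \ldots, c_{k})$, then
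$$d^{l}_{\varphi}\big(\mu(a_{1}, \ldots, a_{m}, c)\big) = \sum \sum_{j=1}^{k} \pm\, \mu\big(a_{1}, \ldots, a_{m},\, \alpha(\nu)(\varphi c_{1}, \ldots, \varphi c_{j-1}, c_{j}, \varphi c_{j+1}, \ldots, \varphi c_{k})\big),$$
with the Koszul signs. As $\alpha(\nu)$ has positive weight, \emph{this twist of $U \circ C$ is increasing}. When $\alpha$ is Koszul, the twisted complex $A \otimes^{\Po} \B_{\alpha}A$ associated to $\pi$ is the representative of the \emph{cotangent complex} of $A$ used in \cite{Milles12}. Since $g_{\varphi}$ is a morphism of dg coalgebras and $\pi g_{\varphi} = \varphi$, the formula shows that
$$\id \otimes g_{\varphi} = \id_{U} \circ g_{\varphi} : A \otimes^{\Po} C \longrightarrow A \otimes^{\Po} \B_{\alpha}A$$
commutes with the twists.

Finally, let $\Omega_{\Po}(A)$ be the module of K\"ahler differentials of $A$ and let $\mathrm{d} : A \to \Omega_{\Po}(A)$ be the universal derivation. The natural chain map $\delta_{\varphi} : A \otimes^{\Po} C \to \Omega_{\Po}(A)$ sends $x \otimes c$ to $x \cdot \mathrm{d}(\varphi c)$. Mill\`es's condition on $\Po$ is the following.
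\begin{equation}
\textrm{For every $\Po$-algebra $A$, the map $\delta_{\pi} : A \otimes^{\Po} \B_{\alpha}A \to \Omega_{\Po}(A)$ is a quasi-isomorphism.} \tag{$\star$}
\end{equation}

\subsection{Algebraic Koszul morphisms}

The twisting morphism $\varphi$ is called an \emph{algebraic Koszul morphism} when it satisfies assertion (1) below.

\begin{thm}[Algebraic twisting morphisms fundamental theorem]\label{main}
Let $\alpha : \C \to \Po$ be a Koszul morphism from a connected wdg cooperad to a connected wdg operad. Let $\varphi : C \to A$ be an algebraic twisting morphism from a conilpotent wdg $\C$-coalgebra to a wdg $\Po$-algebra. The following are equivalent:
\begin{enumerate}
\item $\id \otimes g_{\varphi} : A \otimes^{\Po} C \to A \otimes^{\Po} \B_{\alpha}A$ is a quasi-isomorphism;
\item $g_{\varphi} : C \to \B_{\alpha}A$ is a quasi-isomorphism;
\item $f_{\varphi} : \Omega_{\alpha}C \to A$ is a quasi-isomorphism.
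\end{enumerate}
If $\Po$ satisfies $(\star)$, they are also equivalent to:
\begin{enumerate}
\item[(1')] $\delta_{\varphi} : A \otimes^{\Po} C \to \Omega_{\Po}(A)$ is a quasi-isomorphism.
\end{enumerate}
Furthermore, if one of the maps in {\rm (1)--(3)} is a quasi-isomorphism in weights $< n$, then so are the other two, and the three mapping cones have isomorphic homology in weight $n$.
\end{thm}

\begin{pf}
$(1) \Leftrightarrow (2)$. Apply Lemma \ref{comparison} to $\id_{U} \circ g_{\varphi}$, the twists being increasing.

$(2) \Leftrightarrow (3)$. By \eqref{factor} and Lemma \ref{unit}, $g_{\varphi}$ is a quasi-isomorphism if and only if $\B_{\alpha}f_{\varphi}$ is. Apply Lemma \ref{comparison} to $\B_{\alpha}f_{\varphi} = \id_{\C} \circ f_{\varphi}$, the twists being decreasing.

$(1) \Leftrightarrow (1')$. The equality $\pi g_{\varphi} = \varphi$ gives $\delta_{\varphi} = \delta_{\pi}(\id \otimes g_{\varphi})$, and $\delta_{\pi}$ is a quasi-isomorphism by $(\star)$.

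For the last statement, $u$ induces a quasi-isomorphism $\cone(g_{\varphi}) \to \cone(\B_{\alpha}f_{\varphi})$ by the five lemma. It remains to use the weight by weight form of Lemma \ref{comparison} in the two applications above.
\cqfd
\end{pf}

\section{Koszul duality for monogene algebras}

We now specialize to the algebras for which the theorem was designed. In their natural grading the generators have weight $0$, which Theorem \ref{main} allows.

\subsection{The Koszul dual coalgebra}

Let $\Po = \Po(E,\, R)$ be a quadratic operad with $E(0) = 0$, and let $\Poa = \C(sE,\, s^{2}R)$ be its Koszul dual cooperad. Both are connected for the grading by the number of generators. The operad $\Po$ is \emph{Koszul} when the twisting morphism $\kappa : \Poa \epi sE \to E \mono \Po$ is a Koszul morphism.

Let $V$ be a graded vector space, placed in weight $0$, and let $S$ be a graded subspace of $E \circ V$. Following \cite[Sections 3.1 and 3.2]{Milles12}, the \emph{monogene algebra} presented by $(V,\, S)$ is $A := (\Po \circ V)/(S)$. Its \emph{Koszul dual coalgebra} $A^{\ash}$ is the largest weight graded sub-coalgebra of $\Poa \circ V$ whose weight $1$ component lies in $sS$. It is conilpotent, and it equals $V$ in weight $0$ and $sS$ in weight $1$. Neither $A$ nor $A^{\ash}$ has a differential.

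\begin{lem}\label{varkappa}
The composite $\varkappa : A^{\ash} \epi V \mono A$ is an algebraic twisting morphism.
\end{lem}

\begin{pf}
The map $(\kappa \circ \varkappa)\Delta_{A^{\ash}}$ vanishes outside weight $1$. In weight $1$, it sends $sS$ onto $S \subseteq E \circ V$, which is killed by $\gamma_{A}$.
\cqfd
\end{pf}

\subsection{The Koszul criterion}

The twisted complex $A \otimes^{\Po} A^{\ash}$ associated to $\varkappa$ is the \emph{Koszul complex} of $A$. We recover \cite[Theorem 3.3.1]{Milles12}.

\begin{thm}[Koszul criterion]\label{criterion}
Let $A$ be a monogene algebra over a Koszul operad $\Po$. The following are equivalent:
\begin{enumerate}
\item the map $A \otimes^{\Po} A^{\ash} \to A \otimes^{\Po} \B_{\kappa}A$ from the Koszul complex to the cotangent complex is a quasi-isomorphism;
\item the inclusion $g_{\varkappa} : A^{\ash} \mono \B_{\kappa}A$ is a quasi-isomorphism;
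\item the projection $f_{\varkappa} : \Omega_{\kappa}A^{\ash} \epi A$ is a quasi-isomorphism.
\end{enumerate}
If $\Po$ satisfies $(\star)$, they are also equivalent to:
\begin{enumerate}
\item[(1')] $\delta_{\varkappa} : A \otimes^{\Po} A^{\ash} \to \Omega_{\Po}(A)$ is a quasi-isomorphism.
\end{enumerate}
When they hold, $\Omega_{\kappa}A^{\ash}$ is a cofibrant resolution of $A$, which is minimal if $\Po(1) = \K$.
\end{thm}

\begin{pf}
The equivalences are Theorem \ref{main} for $\varphi = \varkappa$.

The algebra $\Omega_{\kappa}A^{\ash}$ is quasi-free on $A^{\ash}$, and its differential maps $(A^{\ash})^{(n)}$ into $E \circ (A^{\ash})^{(<n)}$. It is therefore built by attaching free generators, one weight after the other, along cycles which are already present. Such an algebra is cofibrant \cite{Hinich}. If $\Po(1) = \K$, then $E$ is concentrated in arities $\geq 2$. The differential is then decomposable, which is the meaning of minimality.
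\cqfd
\end{pf}

\section{Links and examples}

As in \cite{Milles12}, the operations of $\Po$ contribute to the weight. We explain how this covers the classical gradings, and why it cannot be dropped in general.

\subsection{Associative, commutative and Lie algebras}

Suppose that $\Po(1) = \C(1) = \K$. It is then customary to grade $A$ and $C$ by positive integers and to give the operations weight $0$; see for instance \cite[Section 2]{Berglund}. To return to our setting, give the operations and cooperations of arity $k$ the weight $k - 1$, and lower all the weights of $A$ and $C$ by one. The structure maps preserve the new weights, because
$$(k - 1) + \sum_{j=1}^{k} (w_{j} - 1) = \sum_{j=1}^{k} w_{j} - 1.$$
The operad and the cooperad are connected, $\alpha$ preserves the new weights, and the Koszul property of $\alpha$ does not depend on the grading. So Theorem \ref{main} also holds with the customary convention, in particular for positively weight graded associative, commutative and Lie algebras.

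\subsection{Modules over an associative algebra}

Suppose that $\Po$ and $\C$ are concentrated in arity $1$. Then $A$ is a module, $C$ is a comodule, $U = \Po$, and $A \otimes^{\Po} C$ is the twisted tensor product $\Po \otimes_{\alpha} C$. Here the weights of the operations are essential.

\begin{ex}
Let $\Po = \K[x]$ and $\C = \K \oplus \K sx$, with the Koszul morphism $\alpha(sx) = x$. Let $A = \K$, with $x$ acting as the identity, and let $C = 0$. The complex $\B_{\alpha}A$ consists of two copies of $\K$ joined by an isomorphism, so $g_{\varphi}$ is a quasi-isomorphism. The map $f_{\varphi} : 0 \to A$ is not. This module admits no grading in which $x$ has positive weight.
\end{ex}

\appendix

\section{The comparison lemma}

This appendix uses only the definitions of Section \ref{wdg}, the K\"unneth isomorphism \eqref{kunneth} and the long exact sequence in homology.

\begin{lemAppendix}[Comparison lemma]\label{comparison}
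Let $a : M \to N$ be a quasi-isomorphism of connected wdg $\So$-modules, equal to the identity in weight $0$, and let $b : X \to Y$ be a morphism of wdg $\So$-modules. Let $t$ and $t'$ be twists of $M \circ X$ and $N \circ Y$, both increasing or both decreasing, such that
$$F := a \circ b : (M \circ X,\, d + t) \longrightarrow (N \circ Y,\, d + t')$$
is a chain map. Then $F$ is a quasi-isomorphism if and only if $b$ is.

More precisely, $F$ is a quasi-isomorphism in weights $< n$ if and only if $b$ is, and in that case
$$\Ho(\cone\, F)^{(n)} \cong \Ho(\cone\, b)^{(n)}.$$
\end{lemAppendix}

\begin{pf}
Assume that $b$ is a quasi-isomorphism in weights $< n$. Split the weight $n$ component $D$ of $\cone\, F$ according to the outer weight:
$$D = D_{0} \oplus D_{1} \oplus \cdots \oplus D_{n}.$$
Its differential is $\partial + \tau$, where $\tau$ comes from the twists and $\partial$ makes $D_{i}$ the cone of the untwisted map
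$$(M^{(i)} \circ X)^{(n)} \longrightarrow (N^{(i)} \circ Y)^{(n)}.$$
For $i = 0$, this map is $b^{(n)}$. For $i \geq 1$, it involves $X$ and $Y$ only in weights $\leq n - i < n$, so it is a quasi-isomorphism by \eqref{kunneth}. Thus $(D_{0},\, \partial) = (\cone\, b)^{(n)}$ and the other $(D_{i},\, \partial)$ are acyclic.

If the twists are decreasing, the $D_{\leq i}$ are subcomplexes of $D$ with successive quotients $(D_{i},\, \partial)$. By the long exact sequence, each inclusion in $D_{0} \subseteq D_{\leq 1} \subseteq \cdots \subseteq D$ is a quasi-isomorphism. If the twists are increasing, the $D_{\geq i}$ are subcomplexes, with the same successive quotients. Then $D_{\geq 1}$ is acyclic and $D \epi D_{0}$ is a quasi-isomorphism. In both cases, $\Ho(D) \cong \Ho(\cone\, b)^{(n)}$.

It follows that, if $b$ is a quasi-isomorphism in weights $< n$, then $F^{(n)}$ is a quasi-isomorphism if and only if $b^{(n)}$ is. Induction on $n$ completes the proof.
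\cqfd
\end{pf}

\end{document}
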